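\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\dm}{{\rm DM}}
\newcommand{\sm}{{\rm SM}}
\newcommand{\rh}{{\rm RH}}
\newcommand{\Hub}{\mathcal H}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title{Moduli Portal Dark Matter at Complete Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the thermal production of dark matter through the moduli portal at complete leading order in the Standard Model couplings $g$. The main ingredient is the rate at which a gauge plasma produces a scalar or pseudoscalar of mass $m$, which we obtain for any $m/T$. Inverse decays and screened scatterings merge at $m^2\sim gT^2$, and we derive this crossover in closed form. We then solve the kinetic equation for an arbitrary modulus lifetime. For $2m_\dm<m\ll T_\rh$, a modulus that never thermalizes gives about $T_\rh/m$ times more dark matter than the published resonant result, a factor of one hundred for the original benchmark. The first plasma correction to the mass-dependent part of the yield is of order $g^{3/2}$, and we give its coefficient exactly.
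\end{abstract}

\maketitle

\section{Introduction}

The density of dark matter is known at the percent level \cite{Planck}, but no non-gravitational interaction of it has been established. This motivates freeze-in scenarios \cite{Hall}, in which dark matter is slowly produced by a plasma with which it never equilibrates. The moduli of supergravity and string theory are natural mediators, since they couple to all sectors through operators suppressed by a high scale $\Lambda$.

Chowdhury, Dudas, Dutra and Mambrini \cite{CDDM} computed the resulting abundance of scalar, fermionic and vector dark matter. They used $2\to2$ annihilations with a Breit--Wigner modulus propagator, and found that its pole dominates whenever it is accessible. The calculation has been extended to non-standard cosmologies \cite{BEMU}, and radion portals have been studied as well \cite{MSS}. Medium effects on resonant freeze-in were derived in Refs.~\cite{BHKV,BFKW} for a mediator in thermal equilibrium. A modulus, however, is usually far from equilibrium. As in sequential freeze-in \cite{Seq}, one must then count all the moduli ever produced, at temperatures both above and below their mass $m$.

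To our knowledge, the rate needed for this count is known only in separate domains. For a massless axion with energy $\omega\sim T$ it is given by screened scatterings \cite{BY,BBB,GS,SSX,BG}. For a massive particle at rest it is known at two loops in Yang--Mills theory \cite{LVZ}. The closest work is that of Bouzoud, Ghiglieri, Laine and Sakoda \cite{BGLS}, who connected the two kinematics for soft energies $\omega\ll\pi T$. A massive particle with a thermal momentum lies outside these domains. Abundance calculations commonly treat it by adding to the scatterings an inverse decay with a thermal mass inserted by hand \cite{Insert}.

The present work derives the missing rate, Eq.~\eqref{rate}, and from it the relic abundance of the moduli portal, Eqs.~\eqref{exact}, \eqref{yield} and \eqref{omega}. We take the massless rates from the literature. The light-cone sum rule we use was developed for heavy-ion physics \cite{AGZ,GHKLMT}, and Ref.~\cite{BG} related the massless axion rate to the same field correlator. The mass dependence of the rate and its consequences for the abundance are new.

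Section~\ref{sec:model} presents the couplings, and Sec.~\ref{sec:history} the evolution of the moduli. Section~\ref{sec:prod} relates the dark matter yield to the modulus production rate. Section~\ref{sec:results} contains the results, and Sec.~\ref{sec:concl} concludes. The thermal calculations are given in the appendices.

\section{The model}
\label{sec:model}

In Ref.~\cite{CDDM}, a modulus $\mathcal T=t+ia$ multiplies the Higgs kinetic term by $1+\alpha_Ht/\Lambda$ and the fermion kinetic terms by $1+(\alpha_{L,R}\,t+i\beta_{L,R}\,a)/\Lambda$. It also couples to $G_{\mu\nu}G^{\mu\nu}$ and $G_{\mu\nu}\tilde G^{\mu\nu}$, with coefficients $\alpha_G$ and $\beta_G$. We restore canonical matter fields through
\begin{equation}
H\to\Big(1-\frac{\alpha_Ht}{2\Lambda}\Big)H,\qquad
f_{L,R}\to\Big(1-\frac{\alpha_{L,R}\,t-i\beta_{L,R}\,a}{2\Lambda}\Big)f_{L,R}.
\end{equation}
At first order in $1/\Lambda$ this leaves
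\begin{equation}\label{lag}
\mathcal L=-\frac{c_t}{4\Lambda}\,t\,G_{\mu\nu}G^{\mu\nu}-\frac{c_a}{4\Lambda}\,a\,G_{\mu\nu}\tilde G^{\mu\nu}
+\frac{h_t}{2\Lambda}\,\Box t\,|H|^2
+\Big[\frac{y}{\Lambda}(\kappa_tt+i\kappa_aa)\,\bar Q\tilde Hu_R+{\rm h.c.}\Big],
\end{equation}
where $y$ is the top Yukawa coupling and
\begin{equation}
(c_t,h_t,\kappa_t)=\Big(\alpha_G,\ \alpha_H,\ \frac{\alpha_H+\alpha_L+\alpha_R}{2}\Big),\qquad
(c_a,h_a,\kappa_a)=\Big(4\beta_G,\ 0,\ \frac{\beta_L-\beta_R}{2}\Big).
\end{equation}

Three remarks fix our conventions.
\begin{itemize}
\item We work above the electroweak scale. The gauge couplings $g_i$ and $y$ count as order $g$, and the Higgs quartic coupling $\lambda$ as order $g^2$. Couplings to the Higgs potential and the anomalous shifts of $c_{t,a}$ then give higher-order effects.
\item CP conservation prevents $t$ and $a$ from mixing. We denote either one by $\varphi$, with mass $m$ and couplings $c,h,\kappa$, and add their contributions.
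\item The dark matter is a real scalar $S$, a Dirac fermion $\chi$ or a vector $\mathcal V$, coupled as in Ref.~\cite{CDDM}. It enters only through the partial width $\Gamma_\dm$. We write $\Gamma=\Gamma_\sm+\Gamma_\dm$ and $B=\Gamma_\dm/\Gamma$ for the \emph{vacuum} width and branching ratio (Appendix~\ref{app:width}).
\end{itemize}

The three gauge groups have dimensions $d_i=1,3,8$. The Debye masses and the Higgs thermal mass are
\begin{equation}
M_{1,2}^2=\tfrac{11}{6}g_{1,2}^2T^2,\qquad M_3^2=2g_3^2T^2,\qquad
M_H^2=\tfrac1{16}(g_1^2+3g_2^2+4y^2+8\lambda)T^2 .
\end{equation}
We set $\hat M=M/T$.

\section{Cosmological history of the moduli}
\label{sec:history}

Like Ref.~\cite{CDDM}, we compute the production by the thermal bath, starting with no moduli and no dark matter. We do not include inflaton decays to the dark sector or coherent moduli oscillations, such as those driven by the thermal potential of $t$ \cite{Displace}. These can only add dark matter, as long as the moduli never dominate the energy density.

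Let $\tau$ be cosmic time and $\Hub$ the Hubble rate. At order $1/\Lambda^2$, and to all orders in $g$, the modulus occupation number obeys \cite{BSW}
\begin{equation}\label{kin}
(\partial_\tau-\Hub k\,\partial_k)f=\gamma\,[n(\omega)-f]-\gamma_\dm f,\qquad
\gamma=\frac{{\rm Im}\,\Pi_R(\omega,k)}{\omega},\qquad \gamma_\dm=\frac m\omega\Gamma_\dm .
\end{equation}
Here $\omega^2=k^2+m^2$, $n$ is the Bose distribution, and $\Pi_R$ is the retarded correlator of the operator multiplying $\varphi$ in Eq.~\eqref{lag}. Dark matter occupation numbers are neglected.

The influence of the plasma on a modulus after its production is measured by the optical depth along its trajectory,
\begin{equation}
\eta=\int d\tau\,|\gamma_{\rm med}|,\qquad \gamma_{\rm med}=\gamma-\frac m\omega\Gamma_\sm .
\end{equation}
The rate found below satisfies $|\gamma_{\rm med}|\lesssim T^3/\Lambda^2$ up to logarithms. Since $\Hub\propto T^4$ during reheating and $\Hub\propto T^2$ afterwards, $\int T^3d\tau$ is dominated by $T\sim T_\rh$. Hence $\eta\lesssim T_\rh M_P/\Lambda^2$, with $M_P=2.4\times10^{18}\gev$. For $m<T_\rh$ there are three regimes:
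\begin{itemize}
\item \textit{the transparent regime}, $\Lambda^2\gg T_\rh M_P$, where the modulus never thermalizes;
\item \textit{the decoupling regime}, $mM_P\ll\Lambda^2\ll T_\rh M_P$, where it thermalizes and decouples while relativistic;
\item \textit{the equilibrium regime}, $\Lambda^2\ll mM_P$, where it is still in equilibrium at $T\sim m$.
\end{itemize}

\section{Dark matter production}
\label{sec:prod}

Along a trajectory of fixed comoving momentum, Eq.~\eqref{kin} gives
\begin{equation}
f(\tau')=\int^{\tau'}d\tau\,\gamma\,n\,\exp\Big[-\int_\tau^{\tau'}(\gamma+\gamma_\dm)\Big].
\end{equation}
Each dark decay creates two particles. We integrate $2\gamma_\dm f$ over $\tau'$ and exchange the two time integrals. With $V$ a comoving volume and $S_f$ its final entropy, the yield is
\begin{equation}\label{exact}
Y_\dm=\frac2{S_f}\int d\tau\,V\!\int\!\frac{d^3k}{(2\pi)^3}\,\gamma\,n\,P,\qquad
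P(\tau)=\int_\tau^\infty d\tau'\,\gamma_\dm\exp\Big[-\int_\tau^{\tau'}(\gamma+\gamma_\dm)\Big].
\end{equation}
Here $P$ is the probability that a modulus present at time $\tau$ ends as dark matter. Equation~\eqref{exact} holds in all three regimes and for any expansion history.

To evaluate $P$, we change variable to $w=\int_\tau^{\tau'}\Gamma m/\omega$. Since $\gamma_\dm\,d\tau'=B\,dw$,
\begin{equation}\label{bound}
P=B\int_0^\infty dw\,e^{-w}\exp\Big[-\int_\tau^{\tau'(w)}\gamma_{\rm med}\Big],
\qquad\text{so that}\qquad Be^{-\eta}\le P\le Be^{\eta}.
\end{equation}
In the transparent regime we therefore have, for any lifetime and any $m>2m_\dm$,
\begin{equation}\label{thin}
Y_\dm=2B\,\Y(m)\,[1+O(\eta)],\qquad
\Y(m)=\frac1{S_f}\int d\tau\,V R(m,T),\qquad R(m,T)=\int\!\frac{d^3k}{(2\pi)^3}\,\gamma\,n .
\end{equation}
The branching ratio is the vacuum one, while $R$ is the full thermal production rate. In the decoupling regime we apply Eq.~\eqref{bound} after decoupling. This gives $Y_\dm=2BY_{\rm eq}$, with $Y_{\rm eq}=45\zeta(3)/(2\pi^4g_*)=2.6\times10^{-3}$ for $g_*=106.75$.

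The earlier treatments are limits of Eq.~\eqref{exact}. The pole term of Ref.~\cite{CDDM} sets $P=B$ and keeps only inverse decays in $\gamma$. An in-medium Breit--Wigner width \cite{BHKV,BFKW} corresponds to $P=\gamma_\dm/(\gamma+\gamma_\dm)$, which is correct when $\gamma\gg\Hub$, as those works assume. It bounds the integrand by $\gamma_\dm n$, so for $m\ll T_\rh$ both treatments give $Y_\dm\propto B\,mM_P/\Lambda^2$.

The observed density requires $m_\dm Y_\dm=0.44$ eV. Bosonic dark matter has $B\sim0.1$, so for masses well above the keV this implies $Y_\dm\ll2BY_{\rm eq}$. The transparent regime is then the only possible one.

Finally, dark matter is also produced through off-shell moduli. The pair rate is the integral over $d^4K/(2\pi)^4$ of three factors: the Wightman function $2\omega\gamma n$, the squared propagator, and the dark matter cut $2\sqrt s\,\Gamma_\dm(\sqrt s)$, where $s=K^2$. Using $d^4K=ds\,d^3k/2\omega$, the number of particles produced per unit time and volume is
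\begin{equation}\label{off}
R_\dm^{\rm off}=\frac2\pi\int_{4m_\dm^2}ds\;\frac{\sqrt s\,\Gamma_\dm(\sqrt s)}{(s-m^2)^2}\,R(\sqrt s,T).
\end{equation}
This applies away from the pole, for $|s-m^2|\gg\omega\Hub,\ m\Gamma,\ T^4/\Lambda^2$. Both contributions are thus fixed by the single function $R(m,T)$.

\section{Results and discussion}
\label{sec:results}

\subsection{Production rate}

Our main result, derived in Appendix~\ref{app:rate}, is the following. For $c$ of order one, thermal energies $\omega\sim\max(m,T)$, and any value of $m/T$,
\begin{equation}\label{rate}
\boxed{\;\gamma=\gamma_{\rm dec}(\omega,k)+\gamma_0(\omega)
-\frac{T}{16\pi\Lambda^2}\bigg[c^2\sum_id_iM_i^2\,F\Big(\frac{\delta^2}{M_i^2}\Big)
+4h^2\delta^2\ln\Big(1+\frac{M_H^2}{\delta^2}\Big)\bigg]\;}
\end{equation}
where
\begin{equation}
\delta=\omega-k,\qquad F(x)=(1+x)\ln(1+x)-x\ln x .
\end{equation}
The relative error is $O(g)$ up to logarithms, uniformly in $m/T$. The formula is the same for scalars and pseudoscalars.

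The first term is the decay rate into massless particles,
\begin{equation}\label{dec}
\gamma_{\rm dec}=\frac m\omega\,\Gamma_\sm\bigg[1+\frac{2T}k\ln\frac{1-e^{-(\omega+k)/2T}}{1-e^{-(\omega-k)/2T}}\bigg].
\end{equation}
The second is the known leading-order scattering rate for $m=0$. Its thermal average is $R(0,T)=AT^6/\Lambda^2$, with (Appendix~\ref{app:amp})
\begin{equation}\label{A}
A=\frac{\zeta(3)\,c^2}{16\pi^3}\sum_id_i\hat M_i^2\Big[\ln\frac3{\hat M_i^2}+b_i\Big]+0.94\,\frac{3\kappa^2y^2}{2\pi^5},
\qquad b_i=(0.744,\ 0.444,\ 0.406).
\end{equation}

The last term of Eq.~\eqref{rate} is the new one. Since $\delta\simeq m^2/2\omega$ for a relativistic modulus, three ranges appear.
\begin{itemize}
\item For $m^2\ll gT^2$, scatterings dominate and $R\simeq AT^6/\Lambda^2$.
\item For $m^2\sim gT^2$, all three terms are of order $g^2T^3/\Lambda^2$. The sum of the two known rates is then wrong at leading order.
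\item For $m^2\gg gT^2$, inverse decays dominate and the pole rate of Ref.~\cite{CDDM} is recovered.
\end{itemize}
The crossover lies parametrically above the threshold $m\sim gT$ at which thermal masses close the inverse decay.

A thermal mass does not reproduce $F$. Suppose one gives the gauge bosons in $\gamma_{\rm dec}$ their asymptotic mass $M_i/\sqrt2$ and adds $\gamma_0$. The minimum gauge boson energy then rises from $\delta/2$ to $(\delta^2+M_i^2/2)/2\delta$, which amounts to replacing $F(x)$ by $2x\ln(1+1/(2x))$. This tends to $1$ at large $x$, whereas $F\simeq\ln x+1$.

\subsection{Relic abundance}

We consider the transparent regime with $2m_\dm<m\ll\sqrt g\,T_\rh$. During radiation domination $V d\tau/S_f=\sigma M_P|dT|/T^6$, where
\begin{equation}
\sigma=\frac{45}{2\pi^2g_*}\sqrt{\frac{90}{\pi^2g_*}}=6.24\times10^{-3}.
\end{equation}
The reheating history enters only through $T_{\rm eff}=(\sigma M_PS_f)^{-1}\int d\tau\,VT^6$. This equals $T_\rh$ for instantaneous reheating. For perturbative inflaton decay, with $T_\rh$ defined by equating the inflaton width to the radiation Hubble rate as in Ref.~\cite{CDDM}, it equals $0.745\,T_\rh$ \cite{RS}.

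The mass-dependent terms of Eq.~\eqref{rate} are integrated in Appendix~\ref{app:int}. We find
\begin{equation}\label{yield}
\boxed{\;Y_\dm=2B\,\frac{\sigma M_P}{\Lambda^2}\Big[A\,T_{\rm eff}+(C-D)\,m\Big]\;}
\end{equation}
with
\begin{equation}\label{CD}
C=\frac{3\,\zeta(5/2)^2}{128\pi^2}\,(6c^2+h^2),\qquad
D=\frac{\zeta(5/2)}{32\pi^{3/2}}\Big[c^2\sum_id_i\hat M_i^{3/2}+h^2\hat M_H^{3/2}\Big].
\end{equation}
Up to logarithms, the neglected terms are $O(g^3)$ in $A$ and $O(g^2)$ in $C-D$.

The term $C$ is the pole contribution of Ref.~\cite{CDDM}, evaluated with Bose statistics.\footnote{The rates tabulated in Ref.~\cite{CDDM} count reactions. In all comparisons we count two particles per reaction on both sides and use the widths of Appendix~\ref{app:width}.} The term $D$ is its first plasma correction. It is of order $g^{3/2}$ because a rate of order $g^2$ acts over a temperature interval of order $m/\sqrt g$. The thermal-mass prescription described above underestimates the gauge part of $D$ by a factor $2^{7/4}$. The term $A$ dominates for light moduli: they are produced near $T_\rh$ and decay much later.

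For numerical values we use $(g_1^2,g_2^2,g_3^2,y^2)=(0.16,0.32,0.40,0.30)$, appropriate to $T\sim10^{10}\gev$, and $T_{\rm eff}=0.745\,T_\rh$. Then $A=0.038\,c^2+0.0014\,\kappa^2$. The unit couplings of Ref.~\cite{CDDM} correspond to $(c,h,\kappa)=(1,1,3/2)$ for $t$ and $(4,0,1)$ for $a$. They give
\begin{equation}
A_t=0.041,\quad C_t=0.030,\qquad A_a=0.61,\quad C_a=0.41 .
\end{equation}
For $m\ll T_\rh$, the yield therefore exceeds the pole result by
\begin{equation}
\frac{A\,T_{\rm eff}}{C\,m}\simeq1.0\,\frac{T_\rh}{m_t}\quad\text{for }t,\qquad
\frac{A\,T_{\rm eff}}{C\,m}\simeq1.1\,\frac{T_\rh}{m_a}\quad\text{for }a .
\end{equation}
For $m_\dm\ll m\ll T_\rh$, the relic density is
\begin{equation}\label{omega}
\frac{\Omega h^2}{0.12}\simeq\Big(\frac{T_\rh}{10^{10}\gev}\Big)\Big(\frac{10^{16}\gev}{\Lambda}\Big)^2\times
\begin{cases}
\dfrac{m_\dm}{39\,{\rm MeV}}, & \text{(scalar, through $t$)}\\[3mm]
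\Big(\dfrac{m_\dm}{43\,{\rm TeV}}\Big)^3\Big(\dfrac{10^8\gev}{m_a}\Big)^2, & \text{(fermion, through $a$)}\\[3mm]
\dfrac{m_\dm}{4.2\,{\rm MeV}}. & \text{(vector, through $a$)}
\end{cases}
\end{equation}
For bosons it does not depend on the modulus mass.

Figure 2 of Ref.~\cite{CDDM} takes $m_a=10^8\gev$ and $T_\rh=10^{10}\gev$. There $\eta\sim\Y/Y_{\rm eq}\simeq(1.6\times10^{14}\gev/\Lambda)^2$, so the plasma is transparent for $\Lambda\gtrsim10^{15}\gev$. In this range the contribution of $a$ is about $110$ times the pole result. The fermionic contour with $m_\dm\ll m_a$ moves up by a factor of ten in $\Lambda$.

The late decay also makes the dark matter warmer. The moduli decay at rest during radiation domination, when the squared scale factor is proportional to $\tau$. The mean squared comoving momentum is thus that of a decay at $\tau=1/\Gamma$, whose temperature $T_d$ obeys $\Hub(T_d)=\Gamma/2$. Assuming $T_d$ is above the electroweak scale, the vector contour of Eq.~\eqref{omega} has a present velocity
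\begin{equation}
v_{\rm rms}=\frac{m_a}{2m_\dm}\Big(\frac{3.91}{g_*}\Big)^{1/3}\frac{T_0}{T_d}
\simeq1.5\times10^{-8}\,\Big(\frac{T_\rh}{10^{10}\gev}\Big)\Big(\frac{10^{16}\gev}{\Lambda}\Big)\Big(\frac{10^8\gev}{m_a}\Big)^{1/2},
\end{equation}
where $T_0$ is the photon temperature today. At the reference point $T_d=6\times10^4\gev$ and $m_a\Y/T_d\simeq10^{-3}$, so the moduli do not dominate the Universe.

A thermal relic at the Lyman-$\alpha$ limit of $5.3$ keV \cite{Irsic} also has $v_{\rm rms}\simeq1.5\times10^{-8}$. The usual approximate matching of velocities \cite{BGP} then requires, for vector dark matter produced in this way,
\begin{equation}
\Lambda\gtrsim10^{16}\gev\,\Big(\frac{T_\rh}{10^{10}\gev}\Big)\Big(\frac{10^8\gev}{m_a}\Big)^{1/2}.
\end{equation}

Scatterings also change one off-shell case, that of a fermion with $m\ll m_\dm\ll T$. Let $\kappa_\chi$ be its coupling, $\alpha_V^\chi$ for $t$ and $\beta_A^\chi$ for $a$. Well above threshold $\sqrt s\,\Gamma_\dm=\kappa_\chi^2m_\dm^2s/(8\pi\Lambda^2)$, so the measure in Eq.~\eqref{off} is $ds/s$. By Eq.~\eqref{rate}, $R$ stays equal to $AT^6/\Lambda^2$ up to $s\sim gT^2$. Adding the inverse decays from Appendix~\ref{app:int} gives
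\begin{equation}\label{fermion}
R_\dm^{\rm off}=\frac{\kappa_\chi^2m_\dm^2T^6}{4\pi^2\Lambda^4}
\bigg[\frac{\zeta(3)^2}{2\pi^3}(6c^2+h^2)+A\ln\frac{T^2}{m_\dm^2}+O(g^2\ln^2g)\bigg].
\end{equation}
The first term is the light-mediator rate of Ref.~\cite{CDDM}. For $a$, the second multiplies it by $1+0.27\ln(T^2/m_\dm^2)$ at logarithmic accuracy.

In the remaining cases, production is dominated by $s\gtrsim T^2$. These are off-shell production of bosons, dark matter heavier than $T$, and moduli with $m\gtrsim T_\rh$. Equation~\eqref{rate} shows that the processes kept in Ref.~\cite{CDDM} are then the leading ones.

\section{Conclusion}
\label{sec:concl}

We have derived the leading-order thermal production rate of a massive modulus for all $m/T$, and the resulting dark matter yield for any modulus lifetime. For a light modulus that never thermalizes, the yield scales as $T_\rh M_P/\Lambda^2$, whereas the Breit--Wigner calculation gives $mM_P/\Lambda^2$. The rate~\eqref{rate} applies equally to heavy axion-like particles and dilatons in a weakly coupled relativistic gauge plasma.

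Our results are weak-coupling expansions, and higher orders are sizeable at Standard Model couplings. The partial resummation of Ref.~\cite{SSX} roughly doubles the gluonic part of $A$, which would increase the enhancement. The ratio $D_a/C_a\simeq2.7$ is not small either, so $C-D$ should not be read as a precise number. This affects Eq.~\eqref{omega} only at relative order $m/T_\rh$. A precise prediction for $m$ just below $T_\rh$ needs the full two-loop rate at $m\sim T$, which we have not computed.

\appendix

\section{Widths of the moduli}
\label{app:width}

Each of the twelve gauge bosons contributes $c^2m^3/(64\pi\Lambda^2)$ to the width. Each of the four real Higgs components has amplitude $hm^2/2\Lambda$ and contributes $h^2m^3/(128\pi\Lambda^2)$. Hence\footnote{For a canonically normalized doublet, the Higgs term is one quarter of the one printed in Ref.~\cite{CDDM}. The gauge terms agree.}
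\begin{equation}
\Gamma_\sm=\frac{6c^2+h^2}{32\pi}\,\frac{m^3}{\Lambda^2}.
\end{equation}
With $r=m_\dm^2/m^2$ and $v=\sqrt{1-4r}$, the dark widths in units of $m^3/(\pi\Lambda^2)$ are \cite{CDDM}
\begin{gather}
t\to SS:\ \frac{\alpha_S^2}{32}\,v(1-2r)^2,\qquad
t\to\chi\bar\chi:\ \frac{(\alpha_V^\chi)^2}{8}\,rv^3,\qquad
t\to\mathcal{VV}:\ \frac{\alpha_{\mathcal V}^2}{64}\,v(1-4r+6r^2),\nonumber\\
a\to\chi\bar\chi:\ \frac{(\beta_A^\chi)^2}{8}\,rv,\qquad
a\to\mathcal{VV}:\ \frac{\beta_{\mathcal V}^2}{4}\,v^3 .
\end{gather}
For unit couplings and $r\ll1$, the three branching ratios used in Eq.~\eqref{omega} are $1/8$, $r/24$ and $1/13$.

\section{Squared amplitudes and the massless rate}
\label{app:amp}

Consider $\varphi$ coupled to three particles, with pair invariants $s_1+s_2+s_3=m^2$. For three gauge bosons, a gauge boson and a fermion pair, and a gauge boson and a scalar pair, the gauge operators give squared amplitudes proportional to
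\begin{equation}\label{amps}
\frac{m^8+s_1^4+s_2^4+s_3^4}{s_1s_2s_3},\qquad\frac{s_2^2+s_3^2}{s_1},\qquad\frac{s_2s_3}{s_1},
\end{equation}
where $s_1$ refers to the matter pair. They are the same for $t$ and $a$, because each helicity amplitude involves only the self-dual or only the anti-self-dual part of the operator \cite{DGK}.

At $m=0$, the first expression equals $2(s_2s_3/s_1+s_1s_3/s_2+s_1s_2/s_3)$. The third has the same form once it is summed over crossings. Gauge bosons and scalars therefore give the same thermal integral, with weights fixed by their contributions to the screening logarithm. For one gauge group,
\begin{equation}
R(0,T)=\frac{\zeta(3)\,d\,c^2M^2T^4}{16\pi^3\Lambda^2}\Big[\ln\frac{3T^2}{M^2}+b\Big],\qquad b=w_Bb_B+(1-w_B)b_F,
\end{equation}
where $w_B$ is the bosonic fraction of $M^2$.

The published values are $b=0.8194$ for a QED plasma, where $w_B=0$ \cite{BBB}, and $b=0.406$ for six-flavor QCD, where $w_B=1/2$ (Eq.~(12) of Ref.~\cite{GS}). Thus $b_F=0.8194$ and $b_B=-0.007$. The Standard Model has $w_B=1/11,\ 5/11,\ 1/2$, which gives the $b_i$ of Eq.~\eqref{A}.

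The Yukawa term of Eq.~\eqref{A} is Eq.~(3.20) of Ref.~\cite{SSX}. It does not depend on the phase of the coupling, and it involves different external states, so it does not interfere with the gauge terms. The operator $\Box t\,|H|^2$ does not contribute at $m=0$.

\section{The rate at nonzero mass}
\label{app:rate}

For $m\gtrsim T$, $\gamma_{\rm dec}$ is the leading term. The other terms of Eq.~\eqref{rate} are then relative $O(g^2)$ corrections up to logarithms, like the ones omitted. It remains to treat $m\ll\omega\sim T$. We count powers in $\rho=\Lambda^2\omega\gamma$, whose leading size is $m^4+g^2T^4$, and do not display logarithms.

\subsection{Momentum regions}

\textit{Hard region.} When all invariants are of order $T^2$, the rate starts at order $g^2$ with the amplitudes~\eqref{amps} and the Yukawa amplitude. Amplitudes and phase space can be expanded in $m^2$. The result is the massless one, up to $O(g^2m^2T^2)$. Interference with the Higgs operator, whose coefficient is proportional to $m^2$, is of this same order.

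\textit{Collinear region.} When all particles move nearly along $\mathbf k$, the leading term is $\gamma_{\rm dec}$, with $\rho\sim m^4$. Vacuum-like corrections to this inclusive rate are $O(g^2m^4)$.

To estimate the medium corrections, let $q_0$ be the smaller of the two decay energies. The Bose-enhanced spectrum is $d\rho\sim m^4dq_0/q_0$, the transverse momentum is $q_\perp^2\sim q_0\delta$, and the formation time is $1/\delta$. Thermal masses give a relative correction $M^2/(q_0\delta)$. It amounts to $O(g^2m^2T^2)$ at $q_0\sim T$, and reaches leading order only for $q_0\ll T$.

Additional soft interactions occur at a rate $g^2T$, so they cost a factor $g^2T/\delta$. Since $m^4\sim T^2\delta^2$, they contribute $O(g^2m^2T^2)$. They need resummation only for $\delta\lesssim g^2T$. The vertex is quadratic in the collinear angle \cite{SSX}, so the whole region is then $O(g^4T^4)$.

\textit{Soft region.} Both expansions fail when one particle carries almost all of the modulus momentum and the other field at the vertex has momentum $Q\ll T$. This is the small-angle end of the scatterings and the small-$q_0$ end of the decay. Here the soft propagator must be resummed with hard thermal loops. Corrections are suppressed by $Q/T$ or $g^2T/Q$, with $Q\sim\max(gT,\delta)$.

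The soft limit of $\gamma_{\rm dec}$ is $\gamma_{\rm soft}(\delta,M=0)$, and the soft part of $\gamma_0$ is $\gamma_{\rm soft}(\delta=0,M)$. Replacing both by the full soft contribution gives
\begin{equation}\label{match}
\gamma=\gamma_{\rm dec}+\gamma_0+\big[\gamma_{\rm soft}(\delta,M)-\gamma_{\rm soft}(\delta,0)-\gamma_{\rm soft}(0,M)\big].
\end{equation}
The error in $\rho$ is $O(g^3T^4+g^2m^2T^2+g^2m^4)$. Since $2g^2m^2T^2\le g\,(m^4+g^2T^4)$, this is a relative error $O(g)$ for all $m$.

\subsection{The soft contribution}

Take $\mathbf k$ along $z$, and split the gauge field into a hard wave and a soft background. The amplitude for $t$ to convert into a hard boson of polarization $\boldsymbol\epsilon$ has modulus $(c\,\omega/\Lambda)|\boldsymbol\epsilon\cdot\boldsymbol{\mathcal F}|$, where $\boldsymbol{\mathcal F}=(\mathbf E+\hat{\mathbf z}\times\mathbf B)_\perp$ is built from the soft field. For $a$, duality rotates $\boldsymbol\epsilon$ by $90^\circ$, so the polarization sum is the same.

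The soft field carries energy $q_0=\omega-|\mathbf k-\mathbf q|\simeq q_z+\delta$. The difference of the loss and gain rates is
\begin{equation}\label{soft}
\gamma_{\rm soft}=\frac{d\,c^2}{4\Lambda^2}\int\!\frac{d^3q}{(2\pi)^3}\,\big[1+n(\omega-q_0)+n(q_0)\big]\,2\,{\rm Im}\,\mathcal G
\simeq\frac{d\,c^2T}{16\pi\Lambda^2}\int dq_\perp^2\int\frac{dq_0}{\pi}\,\frac{{\rm Im}\,\mathcal G}{q_0},
\end{equation}
where $\mathcal G$ is the retarded correlator of $\boldsymbol{\mathcal F}$, summed over its two components.

In momentum space $\boldsymbol{\mathcal F}=i[\delta\,\mathbf A_\perp-\mathbf q_\perp(A^0-A^z)]$. In Coulomb gauge, $A^0$ propagates with $D_L=-1/(q^2+\Pi_L)$. The spatial field propagates with $(\delta_{jl}-q_jq_l/q^2)D_T$, where $D_T=1/(q^2-q_0^2+\Pi_T)$. The self-energies are
\begin{equation}
\Pi_L=M^2(1-\ell),\qquad
\Pi_T=\frac{M^2}2\Big[\frac{q_0^2}{q^2}+\Big(1-\frac{q_0^2}{q^2}\Big)\ell\Big],\qquad
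\ell=\frac{q_0}{2q}\ln\frac{q_0+q}{q_0-q}.
\end{equation}
Contracting the indices and using $\delta+q_z=q_0$ gives
\begin{equation}\label{kernel}
\mathcal G=\Big[2\delta^2+q_\perp^2\Big(1-\frac{q_0^2}{q^2}\Big)\Big]D_T+q_\perp^2D_L,\qquad q^2=q_\perp^2+(q_0-\delta)^2 .
\end{equation}
The same kernel follows from Eq.~(3.11) of Ref.~\cite{BGLS} when one gluon is taken hard and on shell.

We do the $q_0$ integral by the method of Ref.~\cite{AGZ}. At fixed $\delta$ and $q_\perp$, $q_0$ enters the Fourier transform through $e^{iq_0(x^0-z)}$. A retarded field-strength correlator vanishes unless $x^0\ge|z|$, so $\mathcal G$ is analytic in the upper half of the $q_0$ plane. It also vanishes at infinity, because $q^2-q_0^2\simeq-2\delta q_0$, $\Pi_T\to M^2/2$, and $\Pi_L$ grows only logarithmically. The dispersion relation at $q_0=0$, where $\Pi_T=0$ and $\Pi_L=M^2$, then gives
\begin{equation}\label{sumrule}
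\int\frac{dq_0}\pi\frac{{\rm Im}\,\mathcal G}{q_0}=\mathcal G\big|_{q_0=0}
=\frac{2\delta^2}{q_\perp^2+\delta^2}+\frac{M^2q_\perp^2}{(q_\perp^2+\delta^2)(q_\perp^2+\delta^2+M^2)} .
\end{equation}
This includes both the plasmon poles and the Landau cut. It is the integrand of the coefficient $\hat q(\delta E)$ found for photon emission in Ref.~\cite{GHKLMT}.

The first term of Eq.~\eqref{sumrule} is the $M=0$ subtraction in Eq.~\eqref{match}. For $M=0$ one has $q_0=(q_\perp^2+\delta^2)/2\delta$, and this term reproduces the Bose-enhanced logarithm of Eq.~\eqref{dec} with its coefficient. The $\delta=0$ subtraction is $M^2/(q_\perp^2+M^2)$, which reproduces the logarithm of Eq.~\eqref{A}. Both ultraviolet divergences therefore cancel, as they must. With $u=q_\perp^2$, what remains is
\begin{equation}
\int_0^\infty du\,\Big[\frac{\delta^2+M^2}{u+\delta^2+M^2}-\frac{\delta^2}{u+\delta^2}-\frac{M^2}{u+M^2}\Big]=-M^2F\Big(\frac{\delta^2}{M^2}\Big).
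\end{equation}
This is the gauge term of Eq.~\eqref{rate}.

Equation~\eqref{sumrule} involves only static screening. The function $F$ should therefore also describe Primakoff conversion on static charges, and it does appear in the high-energy limit of the stellar rate of Ref.~\cite{DPRZ}.

For the Higgs operator, the vertex between a hard and a soft component is $hm^2/2\Lambda\simeq h\,\omega\delta/\Lambda$. Equation~\eqref{soft} then holds with $d\,c^2\mathcal G$ replaced by $4h^2\delta^2/(q^2-q_0^2+M_H^2)$. The sum rule gives $4h^2\delta^2/(q_\perp^2+\delta^2+M_H^2)$. Subtracting its value at $M_H=0$ and integrating over $q_\perp^2$ gives $-4h^2\delta^2\ln(1+M_H^2/\delta^2)$. This completes the derivation of Eq.~\eqref{rate}.

Equation~\eqref{rate} may be used for all momenta in $R$. For $gT\ll\omega\ll T$, the same analysis holds with expansion parameter $gT/\omega$. These modes enter the $O(g^2)$ terms with weight $\omega\,d\omega/T^2$, so the error remains $O(g)$. Modes with $\omega\lesssim gT$ carry a fraction $O(g^2)$ of $R$.

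\section{Temperature integrals}
\label{app:int}

The difference $R(m,T)-R(0,T)$ contributes at $T\lesssim m/\sqrt g\ll T_\rh$. We can therefore integrate it with the measure $dT/T^6$ over all $T$.

With $n_j=1/(e^{x_j}-1)$, the inverse decay rate is
\begin{equation}\label{Rdec}
R_{\rm dec}=\frac{m\Gamma_\sm T^2}{2\pi^2}\int dx_1dx_2\,n_1n_2\,\theta(4x_1x_2T^2-m^2).
\end{equation}
The $T$ integral gives $8(x_1x_2)^{3/2}/3m^3$. Since $\int dx\,x^{3/2}/(e^x-1)=\frac34\sqrt\pi\,\zeta(5/2)$,
\begin{equation}
\int\frac{dT}{T^6}\,R_{\rm dec}=\frac{3\,\zeta(5/2)^2}{4\pi}\frac{\Gamma_\sm}{m^2}=\frac{Cm}{\Lambda^2}.
\end{equation}
Integrating Eq.~\eqref{Rdec} over $dm^2/m^2$ instead gives $\zeta(3)^2(6c^2+h^2)T^6/(2\pi^3\Lambda^2)$, as used in Eq.~\eqref{fermion}.

The crossover term is dominated by $T\sim m/\sqrt g$, where $\omega\simeq k=zT$ and $\delta\simeq m^2/2k$. Extending these approximations to $T\lesssim m$ changes $D$ by $O(g^2)$ up to logarithms. The argument of $F$ is then $x=m^4/(4z^2\hat M^2T^4)$. Two integrations by parts, with $F''=-1/[x(1+x)]$, give
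\begin{equation}\label{mellin}
\int_0^\infty dx\,x^{-5/4}F(x)=\frac{16}3\int_0^\infty\frac{x^{-1/4}\,dx}{1+x}=\frac{16\sqrt2\,\pi}{3},
\qquad\text{hence}\qquad\int_0^\infty dT\,F=\frac{4\pi m}{3\sqrt{z\hat M}} .
\end{equation}
One gauge group thus contributes
\begin{equation}
D=\frac{d\,c^2\hat M^2}{32\pi^3}\int_0^\infty\frac{z^2dz}{e^z-1}\,\frac{4\pi}{3\sqrt{z\hat M}}
=\frac{\zeta(5/2)}{32\pi^{3/2}}\,d\,c^2\hat M^{3/2}.
\end{equation}

In the Higgs term, $d\,c^2F(x)$ is replaced by $4h^2xF'(x)$. One integration by parts shows that $4xF'$ has the same moment~\eqref{mellin} as $F$, which gives Eq.~\eqref{CD}. The thermal-mass prescription replaces $F(x)$ by $2xF'(2x)$, whose moment is smaller by the factor $2^{1/4}/4=2^{-7/4}$.

The Higgs term can be checked without the sum rule. For inverse decays of massive scalars, doing the $T$ integral first gives a yield proportional to $\int(d^3p_1/E_1)(d^3p_2/E_2)\,n_1n_2\sqrt s$, evaluated at $T=1$. Its leading non-analytic part comes from one soft momentum, $p=\hat M_H\sinh\xi$. Relative to the massless value, it is
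\begin{equation}
\frac{4\sqrt2\,\hat M_H^{3/2}}{3\sqrt\pi\,\zeta(5/2)}\int_0^\infty d\xi\,\tanh\xi\,\sinh\frac{3\xi}2
=-\frac{4\sqrt\pi\,\hat M_H^{3/2}}{3\,\zeta(5/2)} .
\end{equation}
Here the power divergence belongs to the massless term, and the finite part of the integral is $-\pi/\sqrt2$. The result equals $-D/C$ for the $h^2$ terms of Eq.~\eqref{CD}.

\end{document}
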